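# A short proof of the uniform busy-period asymptotics of Kamphorst and Zwart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamphorst and Zwart showed that, in an M/G/1 queue with regularly varying service times, a long busy period and a high workload maximum are asymptotically the same event, uniformly in heavy traffic. We prove this using Wald's identities and one exponential supermartingale. The proof covers a larger range and includes the previously excluded tail index 3. Two short supplements recover their local theorem for the all-time supremum and determine the exact threshold constant for the busy period.

## 1. Results and earlier work

Let $B,B_0,B_1,\dots$ be i.i.d. positive random variables whose tail $\bar F(y)=P(B>y)$ is regularly varying with index $-\alpha$, where $\alpha>2$. For $\rho\in(0,1)$ put
$$
b=EB,\qquad m=EB^2,\qquad \mu=\frac m{2b},\qquad \lambda=\frac\rho b,\qquad \varepsilon=1-\rho,\qquad \ell=\log\frac1\varepsilon .
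$$
With $N$ an independent Poisson process of rate $\lambda$, define
$$
X(t)=B_0+\sum_{i=1}^{N(t)}B_i-t,\qquad \tau=\inf\{t\ge0:X(t)=0\},\qquad M=\sup_{t\le\tau}X(t).
$$
All limits are taken along arbitrary sequences with $\rho\to1$, and the levels $x,u,v$ may vary along the sequence.

**Theorem 1.** *If $\varepsilon^2x/\ell\to\infty$, then*
$$
P(\tau>x)\;\sim\;P(M>\varepsilon x)\;\sim\;P(\tau>x,\ M>\varepsilon x)\;\sim\;\frac{\bar F(\varepsilon x)}{\varepsilon}. \tag{1}
$$
*In particular, for every $k>1$, each of*
$$
P(\tau>x\mid M>\varepsilon x),\qquad P(M>\varepsilon x\mid\tau>x),\qquad \frac{P(\tau>x)}{P(M>\varepsilon x)}
$$
*tends to $1$ as $\rho\uparrow1$, uniformly in $x\ge\varepsilon^{-2}\ell^k$.*

The second assertion follows from the first, since a failure of uniformity would give a sequence violating (1).

### Earlier work

The main theorem of Kamphorst and Zwart [6, Theorem 3.5] is the second assertion for $k>2$ and $\alpha\ne3$. Theirs is the only proof of that joint statement known to me. It has four stages:

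1. Local asymptotics for the all-time supremum are derived from the local large deviation theorems of Denisov, Dieker and Shneer [4].
2. These are transferred to $M$.
3. The event $\{\tau>x\}$ is split into five path scenarios.
4. One scenario is controlled by a conditional expected passage time, which is estimated through $q$-scale functions.

For fixed $\rho$, the tail of $\tau$ is due to De Meyer and Teugels [3], with a sample-path proof by Zwart [13], and the tail of the cycle maximum is due to Asmussen [1]. Wu and Xu [12] give recent local refinements, also for fixed drift.

For vanishing drift, Olvera-Cravioto, Blanchet and Glynn [9] found the threshold $\mu(\alpha-2)\ell/\varepsilon$ for the tail of the all-time supremum. Wachtel [11, Theorems 5 and 6] found the tail of the ladder epoch of a random walk, and its transition at times of order $\varepsilon^{-2}\ell$. He uses the Spitzer generating-function identity and precise large deviation theorems for sums. His result concerns the time alone, not its joint behaviour with the maximum.

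### What is new

The simplification is to estimate the single random variable
$$
Z_c=\sup_{t\le\tau}\,\bigl(X(t)+c\varepsilon t\bigr),\qquad 0\le c<1 .
$$
It dominates both $M$ and $c\varepsilon\tau$, and the process inside the supremum still has negative drift. One maximal inequality, with $c$ close to $1$, therefore bounds the *union* of the two events in (1) with the right constant. A single large jump gives the matching lower bound for their *intersection*. There is no need to locate that jump in time, and none of the four stages above is used.

The other ingredients are known. Truncation followed by an exponential bound goes back to Fuk and Nagaev [5]. Kugler and Wachtel [8, Lemma 1] used it in supermartingale form for the cycle maximum of a random walk, which corresponds to $c=0$. The lower bound is the usual one-big-jump argument, as in [6, 13].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are supplements. They give the other main result of [6] on a larger range, and show that the exact threshold for (1) is $4\mu(\alpha-2)\varepsilon^{-2}\ell$ to leading order.

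## 2. Proof of Theorem 1

Besides the strong Markov property, we use three textbook facts.

* **Wald's identities.** If $S$ is a centred Lévy process with $S(0)=0$ and $\operatorname{Var}S(t)=\sigma^2t$, and $T$ is an integrable stopping time, then $ES(T)=0$ and $ES(T)^2=\sigma^2ET$.
* **The maximal inequality.** A nonnegative right-continuous supermartingale $V$ satisfies $P(\sup_tV(t)\ge a)\le EV(0)/a$.
* **Regular variation.** We have $\log\bar F(y)\sim-\alpha\log y$ as $y\to\infty$. Potter's bound gives $\bar F(y)\le2(z/y)^{\alpha+1}\bar F(z)$ for all large $y$ and all $z\ge y$.

Write $P_y$ for the law of $X$ started at $y>0$. The process $X(t)-y+\varepsilon t$ is centred, with variance $\lambda mt$. Since $0\le E_yX(\tau\wedge t)=y-\varepsilon E_y(\tau\wedge t)$, the time $\tau$ is integrable. As $X(\tau)=0$, Wald's identities give
$$
E_y[\varepsilon\tau]=y,\qquad \operatorname{Var}_y(\varepsilon\tau)=\frac{\lambda my}{\varepsilon}. \tag{2}
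$$
Averaging over $y=B_0$ gives $E\tau=b/\varepsilon$ and $E\tau^2=m/\varepsilon^3$.

Let $T_v$ be the time of the first jump larger than $v$, counting $B_0$ as a jump at time $0$. There is no jump at time $\tau$, so $T_v\ne\tau$. Put
$$
q(v)=\bar F(v)/\varepsilon .
$$
For fixed $a>0$ we have $q(av)\sim a^{-\alpha}q(v)$ as $v\to\infty$.

### The lower bound

**Lemma 1.** *We always have $P(T_v<\tau)\le q(v)$. If $\bar F(v)=o(\varepsilon^2)$, then $P(T_v<\tau)\sim q(v)$. This holds in particular when $\varepsilon v\to\infty$.*

*Proof.* Jumps larger than $v$ arrive at rate $\lambda\bar F(v)$. Their number in $[0,\tau\wedge T_v]$ is the indicator of $\{T_v<\tau\}$. By Wald's first identity,
$$
P(T_v<\tau)=\bar F(v)\bigl(1+\lambda E[\tau\wedge T_v]\bigr).
$$
Since $1+\lambda E\tau=1/\varepsilon$, the upper bound follows. That bound and Cauchy–Schwarz give
$$
0\le E\tau-E[\tau\wedge T_v]\le E[\tau;\,T_v<\tau]\le\sqrt{E\tau^2\,q(v)}=\frac{\sqrt{m\bar F(v)}}{\varepsilon^2}.
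$$
This is $o(1/\varepsilon)$ when $\bar F(v)=o(\varepsilon^2)$. The last assertion follows from $\bar F(v)\le m/v^2$. ∎

**Lemma 2.** *If $\varepsilon u\to\infty$, then $P(\varepsilon\tau>u,\ M>u)\ge(1-o(1))\,q(u)$.*

*Proof.* Fix $a>1$ and put $v=au$. On $\{T_v<\tau\}$ we have $M\ge X(T_v)>v$. Raising the starting point can only delay $\tau$. Hence the strong Markov property, Chebyshev's inequality with (2), and Lemma 1 give
$$
\begin{aligned}
P(\varepsilon\tau>u,\ M>u)&\ge P(T_v<\tau)\,P_v(\varepsilon\tau>u)\\
&\ge P(T_v<\tau)\Bigl(1-\frac{\lambda ma}{(a-1)^2\varepsilon u}\Bigr)\sim a^{-\alpha}q(u).
\end{aligned}
$$
Let $a\downarrow1$. ∎

### The upper bound

**Lemma 3.** *Fix $c\in[0,1)$ and suppose that*
$$
\liminf\frac{\varepsilon u}{\ell}>\frac{\mu(\alpha-2)}{1-c}. \tag{3}
$$
*Then, for every fixed $a\in(0,1)$,*
$$
P(Z_c>u,\ T_{au}>\tau)=o(q(u)). \tag{4}
$$
*Consequently $P(Z_c>u)\le(1+o(1))\,q(u)$.*

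*Proof.* The consequence follows by adding $P(T_{au}<\tau)\le q(au)$ to (4) and letting $a\uparrow1$. The event in (4) increases with $a$, so we may assume $a=\gamma^2$, with $\gamma<1$ fixed and as close to $1$ as we wish. Put
$$
v=\gamma^2u,\qquad R=\frac{\varepsilon}{u\bar F(u)}=\frac1{u\,q(u)},\qquad \theta=\frac{\log R}{\gamma u},
$$
so that $e^{\theta v}=R^{\gamma}$ and $e^{\theta u}=R^{1/\gamma}$.

We have $R\ge\varepsilon u/m\to\infty$. Since $\log u=\ell+\log(\varepsilon u)$, regular variation gives
$$
\log R=(\alpha-2+o(1))\,\ell+O(\log(\varepsilon u)).
$$
By (3), we can therefore choose $\gamma$ so that
$$
\limsup\,\mu\theta/\varepsilon<1-c. \tag{5}
$$
In particular $\theta\to0$, while $\theta u=\gamma^{-1}\log R\to\infty$.

We claim that eventually
$$
\lambda E[e^{\theta B}-1;\,B\le v]\le(1-c\varepsilon)\,\theta. \tag{6}
$$
Split the expectation at $1/\theta$. The inequality $e^z-1\le z+z^2e^z/2$ for $z\ge0$ and dominated convergence give
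$$
E[e^{\theta B}-1;\,B\le1/\theta]\le\theta b+(1+o(1))\,\theta^2m/2 .
$$
By Potter's bound, the remaining part is at most
$$
e^{\theta v}\bar F(1/\theta)\le2R^\gamma(\theta u)^{\alpha+1}\bar F(u)=2R^{\gamma-1}\Bigl(\frac{\log R}{\gamma}\Bigr)^{\alpha}\varepsilon\theta=o(\varepsilon\theta).
$$
So the left side of (6) is at most $\theta\,(1-\varepsilon+\mu\theta+o(\varepsilon))$, and (5) proves the claim.

Now replace each $B_i$, including $B_0$, by $B_i\mathbf 1\{B_i\le v\}$. Call the resulting process $\tilde X$ and its hitting time of zero $\tilde\tau$. The process $Y(t)=\tilde X(t)+c\varepsilon t$ has stationary independent increments, and by (6),
$$
Ee^{\theta(Y(t)-Y(0))}=\exp\Bigl\{t\bigl(\lambda E[e^{\theta B}-1;\,B\le v]-(1-c\varepsilon)\theta\bigr)\Bigr\}\le1 .
$$
Since $Y\ge0$ on $[0,\tilde\tau]$, the process $e^{\theta Y(t\wedge\tilde\tau)}-1$ is a nonnegative supermartingale. Its initial mean is at most $\theta/\lambda$, again by (6).

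On $\{T_v>\tau\}$, the processes $X$ and $\tilde X$ agree up to time $\tau=\tilde\tau$. The maximal inequality therefore gives
$$
P(Z_c>u,\ T_v>\tau)\le\frac{\theta}{\lambda(e^{\theta u}-1)}=\frac{R\log R}{\gamma\lambda\,(R^{1/\gamma}-1)}\;q(u)=o(q(u)). \qquad ∎
$$

### Conclusion

Put $u=\varepsilon x$, so that $\varepsilon u/\ell\to\infty$, and fix $c\in(0,1)$. Since $Z_c\ge\max(M,c\varepsilon\tau)$, Lemma 3 at level $cu$ gives
$$
P(\varepsilon\tau>u\ \text{ or }\ M>u)\le P(Z_c>cu)\le(c^{-\alpha}+o(1))\,q(u).
$$
Letting $c\uparrow1$, the union of the two events has probability at most $(1+o(1))q(u)$. By Lemma 2, their intersection has probability at least $(1-o(1))q(u)$. This proves (1), and hence Theorem 1. ∎

## 3. The two suprema

In [6], the tail of $M$ is deduced from a local theorem for the all-time supremum. We can now argue in the opposite direction. Let $W=\sup_{t\ge0}(X(t)-X(0))$, which is finite almost surely.

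**Theorem 2.** *Suppose $\liminf\varepsilon u/\ell>\mu(\alpha-2)$. Then $P(M>u)\sim q(u)$, and for every fixed $h>0$,*
$$
P\bigl(W\in[u,u+h)\bigr)\;\sim\;\lambda h\,q(u)\;\sim\;\frac{\rho}{1-\rho}\int_u^{u+h}\frac{\bar F(z)}{b}\,dz. \tag{7}
$$
*The same holds with $\sup_{t\ge0}X(t)=B_0+W$ in place of $W$.*

Theorems 3.1 and 3.2 of [6] assume $\alpha\ne3$ and $\varepsilon u/\ell\ge k\mu(\alpha-1)$, with either $k>1$, or $k=1$ and an extra condition on $\bar F$. Theorem 2 contains all these cases. Their Theorem 3.3, on the largest jump, is Lemma 1 above.

*Proof.* Lemma 2 and Lemma 3 with $c=0$ give $P(M>u)\sim q(u)$. Every sequence $z\ge u$ also satisfies the hypothesis, so $P(M>z)\sim q(z)$ uniformly in $z\ge u$.

We use the identity of Takács [10] and Cohen [2],
$$
P(W\le y)=\exp\Bigl(-\lambda\int_y^\infty P(M>z)\,dz\Bigr),\qquad y\ge0. \tag{8}
$$
To see it, note that $X-X(0)$ descends at unit speed along its running minimum. Each jump from that minimum starts an independent copy of the busy period, which ends at the level where it began. The depths $s$ at which these copies start form a Poisson process of rate $\lambda$. The number of copies that rise above $y$ is thus Poisson with mean $\lambda\int_0^\infty P(M>y+s)\,ds$, which proves (8).

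By (8), $W$ has density $\lambda P(M>y)P(W\le y)$ on $(0,\infty)$. Moreover $P(W\le u)\to1$, because eventually
$$
\int_u^\infty P(M>z)\,dz\le\frac2\varepsilon\int_u^\infty\frac m{z^2}\,dz=\frac{2m}{\varepsilon u}\to0 .
$$
Integrating the density over $[u,u+h)$ and using $\bar F(u+h)\sim\bar F(u)$ gives (7).

For $B_0+W$, fix $\delta>0$ so small that $(1-\delta)u$ satisfies the hypothesis. We have $P(B_0>\delta u)=O(\bar F(u))=o(q(u))$. Uniformly in $0\le y\le\delta u$, (7) shows that
$$
1-o(1)\le\frac{P\bigl(y+W\in[u,u+h)\bigr)}{\lambda h\,q(u)}\le(1-\delta)^{-\alpha}+o(1).
$$
Average over $y=B_0$, which is independent of $W$, and let $\delta\downarrow0$. ∎

## 4. The exact threshold

The following is the counterpart, for the joint statement (1), of the transition that Wachtel [11] found for ladder epochs.

**Theorem 3.**

(a) *If $\liminf\varepsilon^2x/\ell>4\mu(\alpha-2)$, then (1) holds.*

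(b) *If $\varepsilon^2x/\ell\to K$ with $0<K<4\mu(\alpha-2)$, then $P(\tau>x)/q(\varepsilon x)\to\infty$. If also $K>\mu(\alpha-2)$, then $P(M>\varepsilon x\mid\tau>x)\to0$.*

Kamphorst and Zwart [6, Section 3.1] expected their theorem to hold for $x\ge k\mu(\alpha-1)\varepsilon^{-2}\ell$ with $k>1$. By Theorem 3, this is true for every $k>1$ exactly when $\alpha\le7/3$.

*Proof of (a).* Put $u=\varepsilon x$. By Lemma 2 and Theorem 2, it suffices to show $P(\varepsilon\tau>u)\le(1+o(1))q(u)$.

Let $T=T_{u/3}$. Since $\varepsilon\tau>u$ implies $Z_{1/2}>u/2$, we can apply (4) at level $u/2$ with $c=1/2$ and $a=2/3$. This gives
$$
P(\varepsilon\tau>u,\ T>\tau)=o(q(u)).
$$
On $\{T<\tau\}$, let $J$ be the size of the jump at $T$, and let $H=X(T-)+\varepsilon T$, with $H=0$ if $T=0$. Fix $\delta\in(0,1/3)$. Three cases cover this event.

* **$J>(1-2\delta)u$.** By Lemma 1, this has probability at most $q((1-2\delta)u)$.

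* **$H>\delta u$.** By (2), on $\{t<\tau\}$ the conditional mean of $\varepsilon\tau$ given the path up to time $t$ is $X(t)+\varepsilon t$. The compensation formula for Poisson jumps therefore gives
$$
E[H;\,T<\tau]\le\lambda\bar F(u/3)\,E\int_0^\tau(X(t)+\varepsilon t)\,dt=\lambda\bar F(u/3)\,\varepsilon E\tau^2=\frac{\lambda m}{\varepsilon}\,q(u/3).
$$
By Markov's inequality and $\varepsilon u\to\infty$, this case has probability $o(q(u))$.

* **$H+J\le(1-\delta)u$.** By (2), given the path up to time $T$, the variable $\varepsilon\tau$ has mean $H+J$ and variance at most $\lambda mu/\varepsilon$. By Chebyshev's inequality and Lemma 1, this case contributes at most $q(u/3)\,\lambda m/(\delta^2\varepsilon u)=o(q(u))$ to $P(\varepsilon\tau>u)$.

Add these bounds and let $\delta\downarrow0$. ∎

*Proof of (b).* We use two classical limit theorems. The first is Kingman's [7]: $\varepsilon W$ converges in law to an exponential variable of mean $\mu$. With (8), it gives
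$$
\frac\lambda\varepsilon\,P(M>1/\varepsilon)\ge\log\frac{P(W\le2/\varepsilon)}{P(W\le1/\varepsilon)}\to\log(1+e^{-1/\mu})>0. \tag{9}
$$

The second is Donsker's. Under $P_{1/\varepsilon}$, the process $\varepsilon X(t/\varepsilon^2)$ converges in law on compact time intervals to $U(t)=1-t+\sqrt{2\mu}\,w(t)$, where $w$ is a standard Brownian motion. Put $U_0=1+\sqrt{2\mu}\,w$. By the Cameron–Martin formula,
$$
P\Bigl(\min_{[0,s]}U>0,\ U(s)>1\Bigr)\ge e^{-(s+2)/(4\mu)}\,P\Bigl(\min_{[0,s]}U_0>0,\ 1<U_0(s)<2\Bigr).
$$
By the reflection principle, the last probability is of order $s^{-3/2}$ as $s\to\infty$.

Choose $\beta>1/(4\mu)$ with $\beta K<\alpha-2$, and then fix $s$ so large that the left side exceeds $e^{-\beta s}$. For small $\varepsilon$ and any starting point at least $1/\varepsilon$, the process $X$ then stays positive for time $s/\varepsilon^2$ and ends above $1/\varepsilon$ with probability at least $e^{-\beta s}$.

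Apply this $\lceil\varepsilon^2x/s\rceil$ times after the first passage above $1/\varepsilon$. With (9), we obtain
$$
P(\tau>x)\ge P(M>1/\varepsilon)\,e^{-\beta(\varepsilon^2x+s)}\ge\varepsilon^{1+\beta K+o(1)} .
$$
Since $q(\varepsilon x)=\varepsilon^{\alpha-1+o(1)}$ and $1+\beta K<\alpha-1$, the first assertion follows. If also $K>\mu(\alpha-2)$, then $P(M>\varepsilon x)\sim q(\varepsilon x)$ by Theorem 2, which gives the second. ∎

## References

Theorem numbers for [6], [8] and [11] refer to the arXiv versions.

1. S. Asmussen, Subexponential asymptotics for stochastic processes: extremal behavior, stationary distributions and first passage probabilities, *Ann. Appl. Probab.* 8 (1998), 354–374.
2. J. W. Cohen, Extreme value distribution for the M/G/1 and the G/M/1 queueing systems, *Ann. Inst. H. Poincaré B* 4 (1968), 83–98.
3. A. De Meyer and J. L. Teugels, On the asymptotic behaviour of the distributions of the busy period and service time in M/G/1, *J. Appl. Probab.* 17 (1980), 802–813.
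4. D. Denisov, A. B. Dieker and V. Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, *Ann. Probab.* 36 (2008), 1946–1991.
5. D. Kh. Fuk and S. V. Nagaev, Probability inequalities for sums of independent random variables, *Theory Probab. Appl.* 16 (1971), 643–660.
6. B. Kamphorst and B. Zwart, Uniform asymptotics for compound Poisson processes with regularly varying jumps and vanishing drift, *Stochastic Process. Appl.* 129 (2019), 572–603. arXiv:1510.06955.
7. J. F. C. Kingman, The single server queue in heavy traffic, *Proc. Cambridge Philos. Soc.* 57 (1961), 902–904.
8. J. Kugler and V. Wachtel, Upper bounds for the maximum of a random walk with negative drift, *J. Appl. Probab.* 50 (2013), 1131–1146. arXiv:1107.5400.
9. M. Olvera-Cravioto, J. Blanchet and P. Glynn, On the transition from heavy traffic to heavy tails for the M/G/1 queue: the regularly varying case, *Ann. Appl. Probab.* 21 (2011), 645–668.
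10. L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes*, Wiley, 1967.
11. V. Wachtel, Transition phenomena for ladder epochs of random walks with small negative drift, *Adv. Appl. Probab.* 41 (2009), 1189–1214. arXiv:0905.1186.
12. H. Wu and W. Xu, Local limit theorems for heavy-tailed Lévy processes with negative drift, arXiv:2611.03385 (2026).
13. A. P. Zwart, Tail asymptotics for the busy period in the GI/G/1 queue, *Math. Oper. Res.* 26 (2001), 485–493.
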